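\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remarks}[thm]{Remarks}
\def\proof{\noindent{\bf Proof. }}
\def\fin{{$\hfill\square$}\medskip}
\def\la{\langle}
\def\ra{\rangle}
\def\N{{\mathcal N}}
\def\Had{{\mathsf H}}
\def\cost{{\rm cost}}

\begin{document}
\title{On the speed limit for the preparation of GHZ states by spectrally bounded interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast a two-body Hamiltonian can turn a product state of $N$ qubits into a GHZ state when its coupling matrix has spectral norm at most one. This normalization covers both the mean field and the spin glass scalings. Under it, the classical flow and the infinite temperature dynamics amplify a local perturbation at most exponentially, and the fastest known protocols take the time $\log N$ suggested by the fast scrambling conjecture. We prove that this speed limit fails for pure states: a time $O(\log\log N)$ is enough. With a catalyst, one qubit can even be copied onto arbitrarily many in bounded time. Hence no Lieb--Robinson bound in terms of the spectral norm holds beyond a finite time, although we prove one up to a universal positive time. We apply the construction to couplings of size $N^{-1/2}$ and to layered evolutions, for which it gives a negative answer to a question of Anshu and Metger.
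\end{abstract}

\tableofcontents

\section{Introduction}

The fast scrambling conjecture \cite{SeSu} asserts that a system of $N$ degrees of freedom with few-body interactions needs a time of order $\log N$ to spread a local piece of information over all its constituents. Suppose that the interactions of each site are absolutely summable, uniformly in $N$, as in the mean field scaling. Then Lieb--Robinson estimates \cite{LiRo} give such a bound in every state, and in particular for the preparation of a GHZ state (see \cite{BGL,CLY,LSHOH}). These estimates do not reach the scaling of spin glasses, where the couplings have size $N^{-1/2}$ and the energy is extensive only because of cancellations \cite{ChLu}. In that regime, logarithmic bounds are known for random couplings, in states that are independent of the disorder \cite{Ch,Lu2} or thermal \cite{MLD}. For prescribed couplings and a prescribed product state, Anshu and Metger \cite{AnMe} excluded macroscopic superpositions after $o(\log\log N)$ layers of commuting interactions. They asked whether this extends to $O(\log N)$ layers.

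Extensivity alone is not a sufficient hypothesis, as the star graph shows \cite{Lu1}. A natural condition, which excludes the star and which spin glass couplings satisfy up to a constant, is a bound on the spectral norm of the coupling matrix. We address three questions about this class:
\begin{itemize}
\item Does the preparation of a GHZ state from a product state take a time of order $\log N$?
\item Is there a Lieb--Robinson bound that depends only on the spectral norm?
\item Does the concentration of extensive observables persist for a logarithmic number of layers?
\end{itemize}
The first and the third have a negative answer. The answer to the second is positive for short times and negative after a finite time.

\bigskip
\noindent
Let $\sigma_i=(\sigma_i^1,\sigma_i^2,\sigma_i^3)=(X_i,Y_i,Z_i)$ be the Pauli matrices of the $i$-th qubit, and consider
\begin{equation}
\label{ham}
H(t)=\frac12\sum_{i\neq j}\sum_{a,b=1}^3J_{ij}^{ab}(t)\,\sigma_i^a\sigma_j^b+\sum_i h_i(t)\cdot\sigma_i\,.
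\end{equation}
Here $J(t)$ is a real symmetric $3N\times3N$ matrix whose diagonal blocks $J_{ii}$ vanish. We call $H$ \emph{admissible} if it is piecewise constant in time and
$$
\|J(t)\|\leq1\,,\qquad |h_i(t)|\leq1\,,
$$
where $\|\cdot\|$ is the spectral norm. Then $\|H(t)\|\leq5N/2$, and the interaction between two disjoint sets $S,S'$ has norm at most $3\sqrt{|S||S'|}$. The propagator is denoted by $U(t)$, and $A(t)=U(t)^*AU(t)$. Unitaries that differ by a global phase are identified.

There are good reasons to expect a logarithmic speed limit in this class. The corresponding classical spins solve $\dot S_i=2(h_i+(JS)_i)\times S_i$. For two solutions, the field that multiplies $S_i-S_i'$ only rotates this vector, so the flow is $e^{2t}$-Lipschitz in $\ell^2$, uniformly in $N$. The next proposition gives two quantum counterparts of this fact. We write $\|\cdot\|_F$ for the Hilbert--Schmidt norm normalized by $\|1\|_F=1$.

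\begin{prop}
\label{bounds}
There exists a universal constant $t_0>0$ such that the following holds for every admissible Hamiltonian and every observable $A=\sum_iv_i\cdot\sigma_i$ with $v\in\mathbb R^{3N}$.\\
(i) For $0\leq t\leq t_0$ and every unit vector $\psi$,
$$
\sum_{j,b}\big\|[\sigma_j^b,A(t)]\psi\big\|^2\leq32\,|v|^2\,.
$$
If $\psi$ is a product state, the variance of $A(t)$ is at most $8|v|^2$.\\
(ii) For every $t\geq0$,
$$
\sum_{j,b}\big\|[\sigma_j^b,A(t)]\big\|_F^2\leq8e^{8t}|v|^2\,.
$$
The variance of $A(t)$, averaged over the computational basis states, is at most $2e^{8t}|v|^2$.
\end{prop}

The variance of $\sum_iZ_i$ in a GHZ state is $N^2$, so a typical basis state needs a logarithmic time to reach such a value. The known protocols also take this time. A tree of CNOT gates has depth $\lceil\log_2N\rceil$. The squeezing protocol of \cite{Yi1}, improved and made rigorous in \cite{SMUG}, takes a time $O(\log N/N)$ with a coupling matrix of norm of order $N$, which is again $O(\log N)$ in our units. Our main result is exponentially faster.

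\begin{thm}
\label{main}
There exists $C>0$ such that the following holds. In both statements $\alpha,\beta\in\mathbb C$ are arbitrary with $|\alpha|^2+|\beta|^2=1$, and the Hamiltonian does not depend on them.\\
(i) For every large $N$ there are an admissible Hamiltonian on $N$ qubits and a time $T\leq C\log\log N$ such that
$$
\Big\|U(T)\big(\alpha|0\ra+\beta|1\ra\big)|0^{N-1}\ra-\big(\alpha|0^N\ra+\beta|1^N\ra\big)\Big\|\leq e^{-(\log N)^2/5}\,.
$$
(ii) For every $n\geq2$ there are an admissible Hamiltonian on at most $n^{20}+1$ qubits, a unit vector $\chi$ and a time $T\leq C$ such that
$$
\Big\|U(T)\big(\alpha|0\ra+\beta|1\ra\big)|0^n\ra\otimes\chi-\big(\alpha|0^{n+1}\ra+\beta|1^{n+1}\ra\big)\otimes\chi\Big\|\leq\frac2n\,.
$$
\end{thm}

\begin{remarks}\
\begin{itemize}
\item[1)] In (i), the orthogonal product states $|\pm\ra|0^{N-1}\ra$ become almost indistinguishable on every proper subset of the qubits. Moreover $\|[X_1,Z_j(T)]\|\geq2-o(1)$ for all $j$. The logarithmic speed limit therefore fails both for a prescribed product state and in operator norm. It remains true at infinite temperature by Proposition \ref{bounds}, and we make no claim against its thermal form.
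\item[2)] The time in (ii) has the optimal order. Let $c$ be the first qubit and let $A=n^{-1/2}\sum_jZ_j$, summed over the $n$ targets. Comparing the inputs $|0\ra$ and $|1\ra$ gives $\|[X_c,A(T)]\|\geq2\sqrt n\,(1-4/n)$. By Proposition \ref{bounds}, this forces $T>t_0$ when $n\geq16$. It also shows that Proposition \ref{bounds}(i) cannot be extended to all times, whatever function of $t$ replaces the constant $32$.
\item[3)] Apply (ii), then a layer of CNOT gates from the $n$ copies to $n$ further qubits, then the inverse of (ii). This implements the unbounded fan-out gate on arbitrary targets in bounded time, with the catalyst $\chi$ and with error $4/n$.
\item[4)] The phenomenon does not rely on individual couplings of order one. Section \ref{sec.ex} shows that it persists when all couplings are at most $N^{-1/2}$, for GHZ states on a power of $N$ qubits. That section also answers the third question above.
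\item[5)] We do not prove that $\log\log N$ is optimal in (i). In continuous time our only lower bound is $t_0$. Our Hamiltonians depend on time, and the constants are very large.
\end{itemize}
\end{remarks}

The proof exploits a property that classical spins do not have: an Ising gate depends on its couplings only modulo $2\pi$. The $q^2\times q^2$ matrix with all entries $2\pi/q$ has norm $2\pi q$, but it is congruent to a matrix of norm $2\pi\sqrt q$. With cat states as phase sensors \cite{BIWH}, this reduces the parity of $n$ bits to parallel parities of at most $n^{9/10}$ bits, at the price of a time that is a negative power of $n$. These times are summable along the recursion.

The other ingredients are known. We use the equivalence between parity, fan-out and cat states \cite{GHMP}, the encoding of a Hamming weight in a phase \cite{HoSp}, and Grover's fixed point iteration \cite{Gr}. Reading a collective variable by composite pulses is also a step of \cite{SMUG}. The proof of Proposition \ref{bounds}(i) controls all levels of a hierarchy with geometric weights, as in mean field theory \cite{AFP,Sp}. Part (ii) is close to the operator growth bounds of \cite{Lu2,YiLu}.

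Section \ref{sec.comm} contains the proof of Proposition \ref{bounds}, and the later sections do not depend on it. The parity measurement is built in Section \ref{sec.par}, and Theorem \ref{main} is deduced in Section \ref{sec.time}. Section \ref{sec.ex} treats two more restrictive classes of evolutions.

\section{Commutator estimates}
\label{sec.comm}

In the interaction picture of the one-body part of \eqref{ham}, the matrix $J$ and the vector $v$ are transformed by block diagonal orthogonal matrices. We may thus assume in this section that $h=0$ and that $J$ is piecewise continuous with $\|J\|\leq1$. Fix $t\geq0$ and a unit vector $\psi$, and put for $0\leq s\leq t$
$$
O(s)=U(t-s)U(t)^*A\,U(t)U(t-s)^*\,,\qquad\psi(s)=U(t-s)\psi\,.
$$
Then $O(0)=A$, $O(t)=A(t)$ and $\psi(t)=\psi$. With $H=H(t-s)$ we have
\begin{equation}
\label{flow}
O'=i[H,O]\,,\qquad\psi'=iH\psi\,.
\end{equation}

\subsection{A hierarchy of commutators}

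Let $D_i^0$ be the identity map on operators and let $D_i^b=[\sigma_i^b,\cdot\,]$ for $b=1,2,3$. These maps commute for different sites. To an operator $O$ and a vector $\psi$ we associate
$$
\Psi(O,\psi)=\sum_{\gamma\in\{0,1,2,3\}^N}e_\gamma\otimes\big(D_1^{\gamma_1}\cdots D_N^{\gamma_N}O\big)\psi\ \in\ (\mathbb C^4\otimes\mathbb C^2)^{\otimes N}\,.
$$
Let $\mathsf p$ be the projection of $\mathbb C^4$ onto the components $1,2,3$. The operator $\N=\sum_i\mathsf p_i$ counts the commutators.

\begin{lem}
\label{hier}
Along \eqref{flow}, the vector $\Psi=\Psi(O,\psi)$ satisfies $\Psi'=i(\mathcal G-\mathcal T)\Psi$. Here $\mathcal G$ is self-adjoint and commutes with $\N$, the operator $\mathcal T$ changes $\N$ by at most one, and
\begin{equation}
\label{Tbound}
|\la\Phi_1,\mathcal T\Phi_2\ra|\leq C_0\,\|\N^{1/2}\Phi_1\|\,\|\N^{1/2}\Phi_2\|
\end{equation}
for all vectors $\Phi_1,\Phi_2$, with a universal constant $C_0$.
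\end{lem}
\proof
Write a vector of $\mathbb C^4\otimes\mathbb C^2$ as $(\Psi_0,\dots,\Psi_3)$. For $a,b\in\{1,2,3\}$, and with summation over $e\in\{1,2,3\}$, define
\begin{align*}
(\mathsf c^a\Psi)_0&=0\,,&(\mathsf c^a\Psi)_b&=[\sigma^b,\sigma^a]\Psi_0\,,\\
(\mathsf m^a\Psi)_0&=0\,,&(\mathsf m^a\Psi)_b&=-2i\epsilon_{bae}\Psi_e\,,\\
(\mathsf d^a\Psi)_0&=-\Psi_a\,,&(\mathsf d^a\Psi)_b&=i\epsilon_{bae}\Psi_e-\sigma^b\Psi_a-\sigma^a\Psi_b\,.
\end{align*}
At a single site we have the identities
\begin{align*}
[\sigma^b,\sigma^aO]&=\sigma^a[\sigma^b,O]+[\sigma^b,\sigma^a]O\,,\\
O\sigma^a&=\sigma^aO-[\sigma^a,O]\,,\\
[\sigma^b,O]\sigma^a&=i\epsilon_{bae}[\sigma^e,O]-\sigma^b[\sigma^a,O]\,,\\
[\sigma^b,O\sigma^a]&=[\sigma^b,O]\sigma^a+[\sigma^b,\sigma^a]O-2i\epsilon_{bae}[\sigma^e,O]\,.
\end{align*}
Left and right multiplication by $\sigma_i^a$ commute with $D_j^b$ for $j\neq i$. Therefore
\begin{align*}
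\Psi(\sigma_i^aO,\psi)&=(\sigma+\mathsf c)_i^a\,\Psi(O,\psi)\,,\\
\Psi(O,\sigma_i^a\psi)&=(\sigma+\mathsf d)_i^a\,\Psi(O,\psi)\,,\\
\Psi(O\sigma_i^a,\psi)&=(\sigma+\mathsf d+\mathsf c+\mathsf m)_i^a\,\Psi(O,\psi)\,.
\end{align*}
Put $J(u,w)=\sum J_{ij}^{ab}u_i^aw_j^b$ and $J(u)=J(u,u)$. This bilinear form is symmetric because $J_{ii}=0$. By \eqref{flow},
$$
\Psi'=\frac i2\Big(J(\sigma+\mathsf c)-J(\sigma+\mathsf d+\mathsf c+\mathsf m)+J(\sigma+\mathsf d)\Big)\Psi\,.
$$
On expanding, the terms $J(\sigma,\mathsf c)$, $J(\sigma,\mathsf d)$, $J(\mathsf c)$ and $J(\mathsf d)$ cancel. What remains is $i(\mathcal G-\mathcal T)\Psi$ with
$$
\mathcal G=\tfrac12J(\sigma)-J(\sigma,\mathsf m)-\tfrac12J(\mathsf m)\,,\qquad\mathcal T=J(\mathsf c+\mathsf m,\mathsf d)+J(\mathsf c,\mathsf m)\,.
$$
The matrices $\mathsf m^a$ are self-adjoint and commute with $\mathsf p$, which gives the claims on $\mathcal G$. Moreover $\mathsf c$ raises $\N$ by one, and $\mathsf d$ lowers it by zero or one. Each term of $\mathcal T$ has the form $J(u,w)$ with $u=\mathsf pu$ and $w=w\mathsf p$. Since $\|J\|\leq1$,
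$$
|\la\Phi_1,J(u,w)\Phi_2\ra|\leq\Big(\sum_{i,a}\|(u_i^a)^*\mathsf p_i\Phi_1\|^2\Big)^{1/2}\Big(\sum_{j,b}\|w_j^b\mathsf p_j\Phi_2\|^2\Big)^{1/2},
$$
and \eqref{Tbound} follows.
\fin

\subsection{Short times and infinite temperature}

\noindent{\bf Proof of Proposition \ref{bounds}:}\\
(i) Let $u_k(s)$ be the norm of the component of $\Psi$ with $\N=k$. Set
$$
\rho(s)=1-3C_0s\,,\qquad t_0=\frac1{6C_0}\,,\qquad E(s)=\sum_{k\geq1}\rho^{2k}u_k^2\,.
$$
For $s\leq t\leq t_0$ we have $1/2\leq\rho\leq1$. Lemma \ref{hier} and the Cauchy--Schwarz inequality give
$$
E'\leq\frac{2\rho'}\rho\sum_kk\rho^{2k}u_k^2+2C_0\sum_{|k-l|\leq1}\sqrt{kl}\,\rho^{2k}u_ku_l\leq\frac2\rho(\rho'+3C_0)\sum_kk\rho^{2k}u_k^2=0\,.
$$
At $s=0$ we have $u_1^2=8|v|^2$ and $u_k=0$ for $k\geq2$. Hence $u_1(t)^2\leq4E(t)\leq32|v|^2$, which is the first claim.

If $\psi$ is a product state, there are unit vectors $\nu_j\in\mathbb R^3$ such that the commuting projections $Q_j=(1-\nu_j\cdot\sigma_j)/2$ annihilate $\psi$ and $1-|\psi\ra\la\psi|\leq\sum_jQ_j$. The variance of $A(t)$ is thus at most
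\begin{equation}
\label{var}
\sum_j\|Q_jA(t)\psi\|^2=\sum_j\|[Q_j,A(t)]\psi\|^2\leq\frac14\sum_{j,b}\|[\sigma_j^b,A(t)]\psi\|^2\,.
\end{equation}

(ii) Put $O_i^b=[\sigma_i^b,O]$ and $B_i^a=\sum_{j,b}J_{ij}^{ab}\sigma_j^b$. With summation over $a$ and $e$, \eqref{flow} gives
$$
(O_i^b)'=i[H,O_i^b]-2\epsilon_{bae}B_i^aO_i^e-2\epsilon_{bae}\Big(\sum_{j,f}J_{ij}^{af}O_j^f\Big)\sigma_i^e\,.
$$
As linear maps of the family $(O_i^b)$, the first two terms are skew-adjoint for the Hilbert--Schmidt product. The third has norm at most $4$, since each row and each column of the matrix $(\epsilon_{bae}\sigma^e)_{b,a}$ has two nonzero entries, both unitary. So $\sum_{i,b}\|O_i^b\|_F^2$ grows at most by the factor $e^{8t}$ from its initial value $8|v|^2$. Averaging \eqref{var} over the basis states gives the last claim.
\fin

\section{Parity measurement}
\label{sec.par}

This section constructs an evolution of bounded duration that writes the parity of $n$ bits on one qubit. It uses an entangled work register and succeeds on most inputs.

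\subsection{Pulses and protocols}
\label{sub.pulse}

\begin{defn}
A \emph{pulse} is a unitary $\exp(-i\sum_{i\in S,j\in S'}K_{ij}Z_iZ_j)$, where $S,S'$ are disjoint and $K$ is a real matrix with $\|K\|\leq1$. Its \emph{length} is $\|K\|$. A \emph{protocol} is a finite product of pulses and one-qubit unitaries. If its pulses have lengths $\tau_1,\dots,\tau_p$, its \emph{cost} is $\sum_l\sqrt{\tau_l}$.
\end{defn}

The square root matters only in Subsection \ref{sub.dense}. We will use the following facts.

A protocol $P$ is generated by an admissible Hamiltonian in a time at most $\cost(P)+\pi$. Indeed, move all one-qubit unitaries to the left. Each conjugated pulse is generated in time $\tau_l\leq\sqrt{\tau_l}$ by a two-body Hamiltonian with $\|J\|\leq1$, and the final layer of one-qubit unitaries takes a time at most $\pi$.

Admissible Hamiltonians on disjoint registers add up to an admissible Hamiltonian. Likewise, simultaneous pulses on disjoint registers form one pulse, whose length is the largest of their lengths. In particular, parallel copies of one protocol have the cost and the number of pulses of a single copy.

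Finally, let $\hat x_i=(1-Z_i)/2$ be the value of the $i$-th bit. Up to one-qubit unitaries, $\exp(-i\sum K_{ij}\hat x_i\hat x_j)$ is a pulse of length $\|K\|/4$. So a layer of disjoint CZ or CNOT gates needs one pulse, of length $\pi/4$.

\subsection{Two elementary lemmas}

\begin{lem}
\label{plane}
Let $q$ be a power of two and let $n\leq q^2$. There is a $q^2\times n$ matrix $\Delta$ with $\|\Delta\|\leq\sqrt q$ whose entries are all congruent to $1/q$ modulo $1$.
\end{lem}
\proof
Deleting columns does not increase the norm, so let $n=q^2$. Index the columns by the points of $\mathbb F_q^2$ and the rows by the $q^2$ non-vertical lines. Let $I$ be the incidence matrix, let $\mathbf 1$ be the matrix of ones, and put $\Delta=q^{-1}\mathbf 1-I$. Every point lies on $q$ of these lines, so $\Delta^T\Delta=I^TI-\mathbf 1$. Two distinct points lie on exactly one of these lines, unless they are on the same vertical, in which case they lie on none. Hence $\Delta^T\Delta=q\,{\rm Id}-E$, where $E$ is block diagonal with one block of ones for each vertical. Since $E\geq0$, the claim follows.
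\fin

The second lemma is a two-sided form of the iteration in \cite{Gr}. For a $2\times2$ unitary $W$, write $\mathcal P(W)=|\la1|W|0\ra|^2$.

\begin{lem}
\label{grover}
For every $k\geq1$ there is a word $W_k$, made of $9^k$ factors $W^{\pm1}$ and of diagonal unitaries independent of $W$, such that for $b\in\{0,1\}$
$$
6\,|\mathcal P(W_k)-b|\leq\big(6\,|\mathcal P(W)-b|\big)^{3^k}.
$$
\end{lem}
\proof
Let $\omega=e^{i\pi/3}$, $\Lambda_b=1+(\omega-1)|b\ra\la b|$ and $u=W|0\ra$. Since $\omega-1=\omega^2$ and $\omega^3=-1$,
$$
\la1-b|W\Lambda_0W^*\Lambda_bW|0\ra=u_{1-b}\Big(1+\omega^2\big(|u_{1-b}|^2+\omega|u_b|^2\big)\Big)=\omega\,u_{1-b}|u_{1-b}|^2\,.
$$
So this word cubes the probability of the outcome $1-b$. Applying the construction with $b=1$ and then with $b=0$ gives a word with nine factors $W^{\pm1}$ that maps $\mathcal P$ to $(1-(1-\mathcal P)^3)^3$. A distance $\delta$ from $0$ becomes at most $27\delta^3$, and a distance $\delta$ from $1$ becomes at most $3\delta^3$. Both are at most $(6\delta)^3/6$. It remains to iterate $k$ times.
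\fin

\subsection{Readers and cat states}

For a bit string $x$, let $|x|$ be its Hamming weight.

\begin{defn}
A \emph{reader} for $n$ bits consists of $n$ data qubits, a work register containing an output qubit $o$, and two protocols $V$ and $R$. The protocol $V$ acts on the work register and prepares $\chi=V|0\cdots0\ra$. The protocol $R$ commutes with $Z_j$ for every data qubit $j$. The \emph{error} $\varepsilon$ is the probability that measuring $o$ in $R(|x\ra\otimes\chi)$ does not give $|x|$ modulo $2$, when $x$ is uniform in $\{0,1\}^n$.
\end{defn}

Let $\Had$ be the product of the Hadamard gates on the data qubits, let $c$ be an additional qubit, and set
$$
\Gamma_n=\frac{|0^n\ra+i|1^n\ra}{\sqrt2}\,,\qquad G=\Had R^*e^{i\pi Z_o/4}R\,\Had\,,\qquad F=\Had R^*\,{\rm CZ}_{c,o}\,R\,\Had\,.
$$
We call $F$ the \emph{copier} of the reader and $c$ its control.

\begin{lem}
\label{cat}
The copier commutes with $Z_c$ and is the identity when $c$ is in the state $|0\ra$. Moreover,
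$$
\big\|G(|0^n\ra\otimes\chi)-\Gamma_n\otimes\chi\big\|=\sqrt{2\varepsilon}\,,\qquad\big\|F(|1\ra|0^n\ra\otimes\chi)-|1\ra|1^n\ra\otimes\chi\big\|=2\sqrt\varepsilon\,.
$$
\end{lem}
\proof
The first statement is clear. Let $\Pi$ be the product of the $Z_j$ over the data qubits. In the vector $R(\Had|0^n\ra\otimes\chi)$, the component on which $Z_o\neq\Pi$ has norm $\sqrt\varepsilon$. Replacing $Z_o$ by $\Pi$ thus changes the two vectors by $|e^{i\pi/4}-e^{-i\pi/4}|\sqrt\varepsilon$ and by $2\sqrt\varepsilon$ respectively. After this replacement $R^*$ cancels $R$, because $\Pi$ commutes with $R$. We conclude with $\Had\Pi\Had=X^{\otimes n}$ and $e^{i\pi X^{\otimes n}/4}|0^n\ra=\Gamma_n$.
\fin

\subsection{Recursive construction}

Write $\lambda(n)=\log\log(n+16)$.

\begin{prop}
\label{reader}
There exists $C>0$ such that for every $n\geq2$ there are two readers for $n$ bits, called \emph{short} and \emph{accurate}, with the following properties.\\
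(i) Both use at most $n^{20}$ qubits, data included, and satisfy
$$
\cost(R)\leq C\,,\qquad\cost(V)\leq C\lambda(n)\,,\qquad\varepsilon\leq n^{-2}\,.
$$
(ii) For the short reader, $R$ has at most $C\lambda(n)$ pulses and $V$ has at most $C\lambda(n)^2$ pulses.\\
(iii) For the accurate reader, $\varepsilon\leq\exp(-n^{1/256})$.
\end{prop}
\proof
Let $n_*=2^{2240}$. For $n\leq n_*$, the work register is the qubit $o$ in the state $|0\ra$, and $R$ consists of $n$ successive CNOT gates. The error is zero.

For $n>n_*$, let $\kappa$ be the least power of two with $\kappa^{64}\geq n$, and put
$$
q=\kappa^{50}\,,\qquad g=\kappa^{56}\,,\qquad M=\kappa^4q^2=\kappa^{104}\,.
$$
Since $\kappa<2n^{1/64}$, we have
\begin{equation}
\label{sizes}
\kappa>2^{35}\,,\qquad n\leq q^2\,,\qquad g\leq n^{9/10}\,,\qquad M\leq n^2/4\,.
\end{equation}
Take $k=5$ for the short reader. For the accurate reader take the largest $k$ with $9^k\leq\sqrt\kappa$. In both cases $k\geq5$ and $9^k\leq\sqrt\kappa$. By induction, we are given a reader $(V_g,R_g)$ of the same kind for $g$ bits, with work state $\chi_g$ and error $\varepsilon_g\leq g^{-2}$. Let $G_g$ be the associated protocol of Lemma \ref{cat}.

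\medskip\noindent
\emph{The work register.} It consists of the output qubit $o$ and of $M$ blocks. Each block is a copy of the reader for $g$ bits, and we call its $g$ data qubits \emph{sensors}. The output qubit of block $j$ is denoted by $o_j$. The protocol $V$ applies $G_gV_g$ in every block and leaves $o$ in $|0\ra$. Thus $\chi$ is a product over the blocks, and each factor is within $\sqrt2/g$ of $\Gamma_g\otimes\chi_g$.

\medskip\noindent
\emph{The protocol $R$.} Let $\Delta$ be the matrix of Lemma \ref{plane}. Assign a row $\ell(j)$ of $\Delta$ to each block $j$, using every row $\kappa^4$ times. Let $\hat y_j$ count the sensors of block $j$ that are in the state $|1\ra$, and put $n'=2\lfloor n/4\rfloor$. There are three steps.
\begin{itemize}
\item[1.] Apply
$$
\exp\Big(-\frac{2\pi i}g\sum_{j=1}^M\hat y_j\Big[(\Delta\hat x)_{\ell(j)}-\frac{n'}q\Big]\Big)\,,
$$
where $\hat x$ is the vector of data bits. The coupling matrix is $2\pi\Delta/g$ with each row repeated $\kappa^4g$ times. Its norm is at most $2\pi\sqrt{\kappa^4q/g}=2\pi/\kappa$. So this step is one pulse of length at most $\pi/(2\kappa)$, with one-qubit unitaries.
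\item[2.] Apply a Hadamard gate to every sensor, and then $R_g$ in every block.
\item[3.] Apply the word $W_k$ of Lemma \ref{grover}, with the diagonal unitaries acting on $o$ and with
$$
W=\exp\Big(-\frac{iq}{4M}\,X_o\sum_{j=1}^MZ_{o_j}\Big)\,.
$$
Up to one-qubit unitaries, $W^{\pm1}$ is a pulse of length $q/(4\sqrt M)=1/(4\kappa^2)$.
\end{itemize}
Only the first step acts on the data, and it is diagonal. So $R$ commutes with the data operators $Z_j$.

\medskip\noindent
\emph{The error.} Fix the data $x$, and put $s=|x|-n'$ and $\theta=2\pi s/q$. The integer $s$ has the parity of $|x|$. Every component of $\Delta x$ is congruent to $|x|/q$ modulo $1$, so the first step maps $\Gamma_g$ to
$$
\frac{|0^g\ra+ie^{-i\theta}|1^g\ra}{\sqrt2}\,.
$$
After the Hadamard gates, a string $y\in\{0,1\}^g$ has probability $2^{-g}(1+(-1)^{|y|}\sin\theta)$ in this state. This is at most twice the uniform probability, and the mean of $(-1)^{|y|}$ is $\sin\theta$. Since $R_g$ commutes with the sensor bits, a block that starts exactly in $\Gamma_g\otimes\chi_g$ outputs the parity of $y$ except with probability at most $2\varepsilon_g$.

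Let $w_j\in\{\pm1\}$ be the value of $Z_{o_j}$ after the second step. For fixed $x$ the state is still a product over the blocks, so the $w_j$ are independent. Taking the true initial state into account, we get
$$
|\mathbb E\,w_j-\sin\theta|\leq4\varepsilon_g+\frac{2\sqrt2}g\leq\frac7g\,.
$$
The third step commutes with all $Z_{o_j}$, so we may condition on the $w_j$. Then $W$ acts on $o$ as $e^{-i\varphi X/2}$, with
$$
\varphi=\frac q{2M}\sum_jw_j\,.
$$
Now let $x$ be uniform. Hoeffding's inequality gives
$$
\mathbb P\big(|s|>\kappa^{33}\big)\leq2e^{-\kappa^2/2}\,,\qquad\mathbb P\Big(\big|\varphi-\mathbb E[\varphi\,|\,x]\big|>\frac1\kappa\Big)\leq2e^{-2\kappa^2}\,.
$$
Outside these two events, the bound $|\sin\theta-\theta|\leq|\theta|^3/6$ yields
$$
|\varphi-\pi s|\leq\frac1\kappa+\frac{7q}{2g}+\frac{2\pi^3}3\,\frac{|s|^3}{q^2}\leq\frac{23}\kappa\,.
$$
If $b\in\{0,1\}$ is the parity of $s$, it follows that
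$$
6\,|\mathcal P(W)-b|=6\sin^2\frac{\varphi-\pi s}2\leq\frac{800}{\kappa^2}\leq\frac1\kappa\,.
$$
By Lemma \ref{grover},
$$
\varepsilon\leq4e^{-\kappa^2/2}+\kappa^{-3^k}\,.
$$
Since $3^k\geq243$, this is at most $\kappa^{-128}\leq n^{-2}$, which closes the induction on the error. For the accurate reader $3^k\geq\kappa^{1/4}/3$, so $\varepsilon\leq\exp(-\kappa^{1/4})\leq\exp(-n^{1/256})$.

\medskip\noindent
\emph{The resources.} By \eqref{sizes}, the number of qubits is at most $n+1+Mg^{20}\leq n^{20}$. The costs satisfy
\begin{align*}
\cost(R)&\leq\cost(R_g)+\sqrt{\frac\pi{2\kappa}}+\frac{9^k}{2\kappa}\leq\cost(R_g)+2n^{-1/128}\,,\\
\cost(V)&\leq\cost(V_g)+2\,\cost(R_g)\,.
\end{align*}
Along the recursion, $\log n$ is multiplied by at most $9/10$ at each level. So there are $O(\lambda(n))$ levels, and the sum of the terms $n^{-1/128}$ over the levels is bounded by a universal constant. This proves (i). For the short reader, each level adds $1+9^5$ pulses to $R$, and adds to $V$ twice the number of pulses of $R_g$. This proves (ii).
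\fin

\section{Preparation time}
\label{sec.time}

A copier needs many more qubits than it has targets. To fill the whole system we use copiers of decreasing sizes in successive rounds. Subsection \ref{sub.est} fixes these sizes, and Subsection \ref{sub.proof} completes the argument.

\subsection{Preliminary estimate}
\label{sub.est}

Let $\Theta=(\log N)^{21\cdot512}$ and $k_0=1$. As long as $N/k_r\geq\Theta$, define
$$
n_r=\big\lfloor(N/k_r)^{1/21}\big\rfloor\,,\qquad k_{r+1}=k_r(1+n_r)\,.
$$
Let $r_*$ be the first index with $N/k_{r_*}<\Theta$.

\begin{lem}
\label{rounds}
For large $N$ we have $n_r\geq\frac12(\log N)^{512}$ for all $r<r_*$, and
$$
r_*=O(\log\log N)\,,\qquad\sum_{r<r_*}k_rn_r^{20}=o(N)\,.
$$
\end{lem}
\proof
The first claim follows from the definition of $\Theta$. Since $N/k_{r+1}\leq(N/k_r)^{20/21}$, we have $N/k_r\leq N^{(20/21)^r}$, which bounds $r_*$. Finally, $k_rn_r^{20}\leq N(N/k_r)^{-1/21}\leq N(\log N)^{-512}$.
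\fin

\subsection{Proof of the main theorem}
\label{sub.proof}

\noindent{\bf Proof of Theorem \ref{main}:}\\
For (ii), take the copier of either reader of Proposition \ref{reader}, with $\chi$ its work state. Its cost is at most $2\,\cost(R)+1$, so an admissible Hamiltonian generates it in bounded time. By Lemma \ref{cat}, the error is at most $2\sqrt\varepsilon\leq2/n$.

For (i), reserve $k_r$ accurate readers for $n_r$ bits for each $r<r_*$, on disjoint sets of qubits that do not contain the input qubit. This is possible by Lemma \ref{rounds}. The evolution has four stages.
\begin{itemize}
\item[1.] Run the protocols $V$ of all these readers simultaneously.
\item[2.] For $r=0,\dots,r_*-1$, use each of the $k_r$ qubits that already carry the input as the control of a copier for $n_r$ bits. After this round, $k_{r+1}$ qubits carry the input.
\item[3.] Run all the protocols $V^*$ simultaneously.
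\item[4.] Extend the $k_{r_*}>N/\Theta$ copies to all $N$ qubits by at most $\lceil\log_2\Theta\rceil$ layers of CNOT gates.
\end{itemize}
Stages 1 and 3 take a time $O(\log\log N)$ by Proposition \ref{reader}. Stage 2 has $O(\log\log N)$ rounds of bounded duration, and stage 4 takes a time $O(\log\Theta)=O(\log\log N)$.

With exact copiers, every work register would be in its state $\chi$ after stage 2 and in $|0\cdots0\ra$ after stage 3. The final state would be $\alpha|0^N\ra+\beta|1^N\ra$. Replace the exact copiers by the true ones, one at a time. By Lemmas \ref{cat} and \ref{rounds}, each replacement changes the state by at most
$$
2\exp\big(-\tfrac12n_r^{1/256}\big)\leq2e^{-(\log N)^2/4}\,.
$$
There are fewer than $N$ copiers, so the total error is at most $e^{-(\log N)^2/5}$ for large $N$.
\fin

\section{Examples}
\label{sec.ex}

We now impose two additional restrictions that appear in the literature. The first concerns the number of layers and the second the size of the individual couplings.

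\subsection{Layered evolutions}

The states considered in \cite{AnMe} have the form $e^{iH^{(p)}}\cdots e^{iH^{(1)}}\psi_0$, where $\psi_0$ is a product state and each $H^{(l)}$ is a sum of commuting few-body terms. The terms of $H^{(l)}$ that meet a set $S$ are required to add up to an operator of norm $O(N^\gamma|S|^{1-\gamma})$, for some $\gamma<1$. Anshu and Metger prove that the Hamming weight then concentrates within $o(N)$ of its median when $p=o(\log\log N)$.

Pulses and layers of one-qubit unitaries satisfy this requirement with $\gamma=1/2$. If nothing more is imposed, concentration can be destroyed by star-shaped layers of large spectral norm. The next proposition shows that their result does not extend to $O(\log N)$ layers even when the spectral norm is bounded.

\begin{prop}
\label{layers}
There are protocols on $N$ qubits with $O((\log\log N)^2)$ pulses which map $|0^N\ra$ to a state whose Hamming weight, divided by $N$, converges in law to $\frac12(\delta_0+\delta_1)$.
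\end{prop}
\proof
Put the input qubit in the state $|+\ra$ and follow Subsection \ref{sub.proof} with the short readers. Omit stage 3, and in stage 4 copy only onto the $N-o(N)$ qubits that have not been used. By Proposition \ref{reader}(ii), stage 1 has $O((\log\log N)^2)$ pulses and each round of stage 2 has $O(\log\log N)$ pulses.

Once a qubit has received its value, it serves only as a control. We may therefore measure it at once without changing the law of the final outcome. If the input is $0$, all copiers act as the identity and all copies are $0$. A copier of round $r$ whose control is $1$ produces only ones, except with probability at most $4n_r^{-2}$. Each qubit of stage 4 descends from the input through at most one copier in each round. So, if the input is $1$, each such qubit is $1$ except with probability at most $\sum_r4n_r^{-2}=o(1)$. Markov's inequality concludes the proof.
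\fin

Combined with \cite{AnMe}, this places the least number of pulses that creates a macroscopic superposition between the orders $\log\log N$ and $(\log\log N)^2$.

\subsection{Dense couplings}
\label{sub.dense}

Call an admissible Hamiltonian on $N$ qubits \emph{flat} if every $3\times3$ block satisfies $\|J_{ij}(t)\|\leq N^{-1/2}$. This is the size of the couplings of a spin glass, and the class of dense extensive Hamiltonians studied in \cite{Yi2} has the same scaling. As in \cite{SoMo,Yi2}, we simulate strong couplings by a geometric phase accumulated on auxiliary qubits. The choice of signs below uses Krivine's device \cite{Kr}.

\begin{lem}
\label{bus}
Consider a pulse of length $\tau>0$ on $m$ qubits, and $L=N-m\geq\max(m^2,N/2)$ further qubits in the state $|0^L\ra$. A flat Hamiltonian implements the pulse and restores $|0^L\ra$ in a time $4\sqrt{2\pi\tau}$, up to an error $O(m^3L^{-1/2})$.
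\end{lem}
\proof
Let $K$ be the matrix of the pulse and put $\Sigma_{ij}=\sin(K_{ij}/2\tau)$. The spectral norm is submultiplicative for entrywise products, so $\|\Sigma\|\leq\sinh(1/2)<1$. Hence there is a centred Gaussian vector with covariance $\left(\begin{smallmatrix}{\rm Id}&\Sigma\\\Sigma^T&{\rm Id}\end{smallmatrix}\right)$. Its vector of signs $(\xi,\eta)$ satisfies
$$
\mathbb E\,\xi\xi^T={\rm Id}\,,\qquad\mathbb E\,\eta\eta^T={\rm Id}\,,\qquad\mathbb E\,\xi_i\eta_j=\frac2\pi\arcsin\Sigma_{ij}=\frac{K_{ij}}{\pi\tau}\,.
$$
Take $L$ independent samples $(\xi^l,\eta^l)$. Each empirical second moment has variance at most $1/L$. We can therefore fix a realization whose matrix of empirical second moments is within $m/\sqrt L\leq1$ of its expectation in norm. The two Hamiltonians
$$
H_1=\frac1{2\sqrt L}\sum_{i,l}\xi_i^lZ_iX_l\,,\qquad H_2=\frac1{2\sqrt L}\sum_{j,l}\eta_j^lZ_jY_l
$$
are then admissible and flat.

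With $u=\sqrt{2\pi\tau}$, apply $e^{-iuH_2}e^{iuH_1}e^{iuH_2}e^{-iuH_1}$. Fix the values $z,z'$ of the operators $Z_i,Z_j$ on the two sides of the pulse, and put
$$
\alpha_l=\frac{u\,\xi^l\cdot z}{2\sqrt L}\,,\qquad\beta_l=\frac{u\,\eta^l\cdot z'}{2\sqrt L}\,.
$$
Both are $O(mL^{-1/2})$. The $l$-th auxiliary qubit undergoes
$$
e^{-i\beta_lY}e^{i\alpha_lX}e^{i\beta_lY}e^{-i\alpha_lX}=e^{-2i\alpha_l\beta_lZ}+O(m^3L^{-3/2})\,.
$$
So $|0^L\ra$ is restored, up to an error $O(m^3L^{-1/2})$, with the phase $\exp(-2i\sum_l\alpha_l\beta_l)$. By the choice of the signs, $2\sum_l\alpha_l\beta_l=z^TKz'+O(m^2L^{-1/2})$. The evolution is diagonal in $(z,z')$, so the estimate extends to superpositions.
\fin

\begin{prop}
Let $N$ be large and let $n=\lfloor N^{1/200}\rfloor$. A flat Hamiltonian on $N$ qubits maps
$$
\big(\alpha|0\ra+\beta|1\ra\big)|0^{N-1}\ra\quad\mbox{ to }\quad\big(\alpha|0^{n+1}\ra+\beta|1^{n+1}\ra\big)|0^{N-n-1}\ra
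$$
in a time $O(\log\log N)$, up to an error $O(1/n)$. With a catalyst on the last $N-n-1$ qubits, a bounded time is enough.
\end{prop}
\proof
Use the protocol $V^*FV$ of the short reader for $n$ bits, or $F$ alone in the catalytic case. It acts on $m\leq2N^{1/10}$ qubits and has $O((\log\log N)^2)$ pulses. Replace each pulse by the evolution of Lemma \ref{bus}. The one-qubit unitaries are absorbed as in Subsection \ref{sub.pulse}, which preserves flatness. The total time is at most $4\sqrt{2\pi}$ times the cost, plus $\pi$, and Proposition \ref{reader} bounds the cost. The error is at most $2/n+O(N^{-1/5}(\log\log N)^2)=O(1/n)$.
\fin

\end{document}
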